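\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\Bphi}{\boldsymbol{\phi}}
\newcommand{\Ba}{\mathbf{a}}\newcommand{\Bc}{\mathbf{c}}
\newcommand{\Bk}{\mathbf{k}}\newcommand{\Bn}{\mathbf{n}}
\newcommand{\Bx}{\mathbf{x}}\newcommand{\BA}{\mathbf{A}}
\newcommand{\BE}{\mathbf{E}}\newcommand{\BF}{\mathbf{F}}
\newcommand{\BG}{\mathbf{G}}\newcommand{\BJ}{\mathbf{J}}
\newcommand{\BL}{\mathbf{L}}\newcommand{\BM}{\mathbf{M}}
\newcommand{\BS}{\mathbf{S}}\newcommand{\BT}{\mathbf{T}}
\newcommand{\BU}{\mathbf{U}}\newcommand{\BV}{\mathbf{V}}

\begin{document}
\title{Sharp inequalities for $Q^*$-convex quadratic functions--a proof by subtracting a translate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

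\begin{abstract}
Milton obtained sharp lower bounds, in terms of boundary data, on the integral over a region $\Omega$ of a $Q^*$-convex quadratic function of a field that either derives from a potential or obeys a differential constraint. We give a short proof directly from the definition of $Q^*$-convexity. When a distant translate is subtracted from a field supported in $\Omega$, the average of the field is cancelled while the integral of the quadratic function is doubled. This handles both kinds of field at once, and removes the calculation of averages from the earlier proofs. The Fourier analysis of the $Q^*$-special fields is replaced by one use of the Cauchy--Schwarz inequality. The supplementary conditions of the original theorem are dropped for solution fields and weakened for special fields.
\end{abstract}

\noindent Keywords: $Q^*$-convexity, Quasiconvexity, Dirichlet's principle

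\section{Introduction}

Dirichlet's principle rests on the identity
\begin{equation}\label{dir}
\int_\Omega|\nabla U|^2\,d\Bx=\int_{\partial\Omega}\ul U\,\nabla\ul U\cdot\Bn\,dS+\int_\Omega|\nabla(U-\ul U)|^2\,d\Bx,
\end{equation}
in which $\ul U$ is harmonic, $U=\ul U$ on $\partial\Omega$, and $\Bn$ is the outward normal. Discarding the last integral leaves a sharp lower bound that involves only boundary fields.

What can replace $|\nabla U|^2$ here? The integrand may well change sign, as long as the discarded integral is non-negative. For quadratic functions of a gradient this requirement is the quasiconvexity of Morrey \cite{Morrey}. It can be tested in Fourier space, as was shown by Van Hove \cite{VanHove} and, for other differential constraints, by Murat and Tartar \cite{Murat,Tartar}. Starting from an example found with Kang \cite{KM}, Milton \cite{M} introduced $Q^*$-convexity and obtained sharp bounds for fields that mix derivatives of different orders. An addendum \cite{Madd} extended the bounds to many more boundary conditions, and Harutyunyan and Milton \cite{HM} worked them out for a function that is not the sum of a convex function and a null-Lagrangian. Our purpose is to simplify the proof of these bounds.

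Let $\Omega\subset\RR^d$ be bounded and open, and let
\begin{equation}
\BL=\sum_{|\alpha|\le t}\BA_\alpha\partial^\alpha,\qquad
\BL^\dag=\sum_{|\alpha|\le t}(-1)^{|\alpha|}\BA_\alpha^\dag\partial^\alpha,
\end{equation}
where the $\BA_\alpha$ are constant $m\times\ell$ matrices. We write $\BA=\BA_0$, and let $\CE^0$ be the space of constant vectors of the form $\BL\BU^0$ with $\BU^0$ a polynomial. The functions and fields of interest are
\begin{equation}
f(\BE)=\BE\cdot\BS\BE\ \text{ with }\ \BE=\BL\BU,\qquad
g(\BJ)=\BJ\cdot\BT\BJ\ \text{ with }\ \BL^\dag\BJ=0,
\end{equation}
where $\BS$ and $\BT$ are Hermitian. The scalars may be real or complex, and the dot product conjugates its first factor. Fields and potentials are locally square integrable, and derivatives are taken in the sense of distributions.

Following \cite{M}, one calls $f$ or $g$ \emph{$Q^*$-convex} if
\begin{equation}\label{Q}
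\avg{f(\BE)}\ge f(\avg{\BE}),\qquad\text{respectively}\qquad\avg{g(\BJ)}\ge g(\avg{\BJ}),
\end{equation}
for all test fields, the brackets denoting the average over a period cell. The \emph{test fields} with cell $C$, where $C$ is any parallelepiped, are the $C$-periodic fields $\BE=\BL\BU$ with $\BU$ a polynomial plus a $C$-periodic potential, respectively the $C$-periodic fields with $\BL^\dag\BJ=0$. A test field giving equality in \eqref{Q} is \emph{$Q^*$-special}. The function is \emph{strictly} $Q^*$-convex if all its special fields are constant, and \emph{sharply} $Q^*$-convex otherwise.

Following \cite{Madd}, $\ul\BE$ or $\ul\BJ$ is a \emph{solution field} if in $\Omega$
\begin{equation}\label{sol}
\ul\BE=\BL\ul\BU,\quad\BL^\dag\BS\ul\BE=0,\qquad\text{respectively}\qquad
\BL^\dag\ul\BJ=0,\quad\BT\ul\BJ=\BL\ul\BV,
\end{equation}
for some potential $\ul\BU$ or $\ul\BV$. We take these fields and potentials to be restrictions of smooth functions on $\RR^d$. (Weak solutions are covered too: see section 4.)

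As in both papers, boundary conditions are imposed by requiring the differential relations to hold across $\partial\Omega$. Thus $\BE=\BL\BU$ has \emph{the same boundary data} as $\ul\BE$, or $\BJ$ the same as $\ul\BJ$, if the differences $\delta\BU=\BU-\ul\BU$, $\delta\BE=\BE-\ul\BE$, $\delta\BJ=\BJ-\ul\BJ$, extended by zero outside $\Omega$, are square integrable and satisfy
\begin{equation}\label{var}
\delta\BE=\BL\,\delta\BU,\qquad\text{respectively}\qquad\BL^\dag\delta\BJ=0,\qquad\text{in all of }\RR^d.
\end{equation}
We call such a field $\delta\BE$ or $\delta\BJ$ a \emph{variation}.

\medskip
\noindent\textbf{Theorem.} {\itshape Let $f$ and $g$ be $Q^*$-convex. Let each of $\ul\BE$ and $\ul\BJ$ be either a solution field, or a $Q^*$-special field whose average satisfies
\begin{equation}\label{mean}
\BA^\dag\BS\avg{\ul\BE}=0,\qquad\text{respectively}\qquad\BT\avg{\ul\BJ}\in\CE^0.
\end{equation}
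Then all fields $\BE$ and $\BJ$ with the same boundary data as $\ul\BE$ and $\ul\BJ$ satisfy
\begin{equation}\label{main}
\int_\Omega f(\BE)\,d\Bx\ge f_0\equiv\int_\Omega f(\ul\BE)\,d\Bx,\qquad
\int_\Omega g(\BJ)\,d\Bx\ge g_0\equiv\int_\Omega g(\ul\BJ)\,d\Bx.
\end{equation}
The bounds are attained at $\ul\BE$ and $\ul\BJ$, and only there if the function concerned is strictly $Q^*$-convex.}
\medskip

The constants $f_0$ and $g_0$ are expressed through boundary terms in section 5. Milton proved \eqref{main} for special fields in \cite{M}, and for solution fields, together with the resulting uniqueness of solutions, in \cite{Madd}. In both cases he assumed the supplementary conditions
\begin{equation}\label{supp}
\BS\BA=0,\qquad\text{respectively}\qquad\operatorname{range}\BT\subset\CE^0.
\end{equation}
These imply \eqref{mean}, so the theorem contains both results. The algebraic test for $Q^*$-convexity and the algorithm for generating examples, also given in \cite{M}, are separate results which we neither use nor reprove.

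The shortest earlier proof known to us is that of \cite{Madd}. It expands the integral as in \eqref{dir} and applies \eqref{Q} to the periodic repetition of the variation, and we keep both of these steps. It must then control the average of the variation. This takes one calculation for $\BE$ and another for $\BJ$, and is where \eqref{supp} comes from. We instead put two copies of the variation in the cell, with opposite signs, so that there is no average to calculate. To apply \cite{Madd} to special fields one also needs the Fourier analysis of sections 3 and 4 of \cite{M}, which shows that they solve \eqref{sol}. That analysis uses, at each wavevector, the fact that a null vector of a non-negative form is orthogonal to every vector. We use this fact once, on the fields themselves.

The two copies imitate the familiar odd extension by which Wirtinger's inequality passes from periodic functions to functions vanishing at the ends of an interval (both inequalities are in \cite[\S7.7]{HLP}). A translation takes the place of the reflection, since $\BL$ need have no reflection symmetry. The inequality \eqref{pos} that results is not itself new. It also follows from the algebraic test and Plancherel's theorem, in the manner of Van Hove, and in later work Milton takes positivity of this kind as his starting point \cite{Mspec,MV}. What we contribute is the elementary passage from \eqref{Q} to \eqref{main}.

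\section{An example}

We first illustrate the argument in a case where \eqref{supp} fails. Nothing in this section is needed later. Let $U(x_1,x_2)$ be a real scalar, let subscripts on it denote derivatives, and take
\begin{equation}
\BE=(U,U_{12},U_{112},U_{122}),\qquad f(\BE)=U^2-3U_{12}^2+U_{112}^2+U_{122}^2.
\end{equation}
This function is not convex, and $\BS\BA=(1,0,0,0)^T\ne0$. It is $Q^*$-convex because for periodic $U$
\begin{equation}
\avg{f(\BE)}-f(\avg\BE)=\sum_{\Bk\ne0}(1-3k_1^2k_2^2+k_1^4k_2^2+k_1^2k_2^4)\,|\widehat U(\Bk)|^2,
\end{equation}
and the polynomial in parentheses, which is Motzkin's \cite{Motzkin}, is non-negative by the inequality of arithmetic and geometric means.

The potential $\ul U=\sin x_1\sin x_2$ solves \eqref{sol}, which here reads
\begin{equation}
\ul U-3\ul U_{1122}-\ul U_{111122}-\ul U_{112222}=0.
\end{equation}
So if $U=\ul U+w$ with $w\in H^3_0(\Omega)$, the integral of $f(\BE)$ is $f_0$ plus the integral of $f(\BL w)$. Now place $w$, and a disjoint translate of $-w$, in a large square and repeat the pattern periodically. The resulting field has average zero, and so \eqref{Q} says that twice the integral of $f(\BL w)$ is non-negative. Since $f(\ul\BE)=1-4\cos^2x_1\cos^2x_2$, we obtain for Lipschitz $\Omega$ the sharp inequality
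\begin{equation}
\int_\Omega f(\BE)\,d\Bx\ge-\frac12\int_{\partial\Omega}\bigl[n_1(1+\cos2x_2)\sin2x_1+n_2\sin2x_2\bigr]\,dS.
\end{equation}

\section{A consequence of $Q^*$-convexity}

From now on $q(\BF)=\BF\cdot\BM\BF$ stands for either $f(\BE)$ or $g(\BJ)$, the field $\ul\BF$ for $\ul\BE$ or $\ul\BJ$, and $\Bphi$ for a variation. Given a cell $C\supset\Omega$, let $\Bphi^\#$ be the sum of the translates of $\Bphi$ by the lattice of $C$. The sum is locally finite, and the relations \eqref{var} are linear and invariant under translation. Hence $\Bphi^\#$ and its translates are test fields.

Choose $\Ba$ so that $\Omega$ and $\Omega+\Ba$ are disjoint, and choose $C$ to contain both. The test field
\begin{equation}
\BG(\Bx)=\Bphi^\#(\Bx)-\Bphi^\#(\Bx-\Ba)
\end{equation}
has average zero. Within $C$ it consists of a copy of $\Bphi$ and a disjoint copy of $-\Bphi$. As $q(-\Bphi)=q(\Bphi)$, the definition \eqref{Q} gives
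\begin{equation}\label{pos}
2\int_\Omega q(\Bphi)\,d\Bx=\int_Cq(\BG)\,d\Bx\ge|C|\,q(0)=0.
\end{equation}
If $q$ is strictly $Q^*$-convex, equality forces $\BG=\avg\BG=0$, and so $\Bphi=0$.

\section{Solution fields and $Q^*$-special fields}

Here we show that the fields $\ul\BF$ of the theorem satisfy
\begin{equation}\label{orth}
\int_\Omega\Bphi\cdot\BM\ul\BF\,d\Bx=0\qquad\text{for every variation }\Bphi.
\end{equation}
For solution fields this is integration by parts, which by \eqref{var} produces no boundary terms:
\begin{equation}\label{parts}
\int_\Omega\delta\BE\cdot\BS\ul\BE\,d\Bx=\int_\Omega\delta\BU\cdot\BL^\dag\BS\ul\BE\,d\Bx=0,\qquad
\int_\Omega\delta\BJ\cdot\BL\ul\BV\,d\Bx=0.
\end{equation}
(This is the only use of smoothness in proving \eqref{main}. The theorem therefore holds equally for weak solutions, for which \eqref{orth} is the weak form of the equations: for instance for $\ul\BU\in H^t(\Omega)$ with $\delta\BU\in H^t_0(\Omega)$.)

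For a special field $\ul\BF$, take a cell $C\supset\Omega$ assembled from its period cells. On the vector space of test fields with cell $C$, the Hermitian form
\begin{equation}
D(\BG,\BF)=\avg{\BG\cdot\BM\BF}-\avg\BG\cdot\BM\avg\BF
\end{equation}
is non-negative by \eqref{Q}, and $D(\ul\BF,\ul\BF)=0$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{cs}
D(\BG,\ul\BF)=0\qquad\text{for every test field $\BG$ with cell }C.
\end{equation}
With $\BG=\Bphi^\#$ this reads
\begin{equation}\label{toavg}
\int_\Omega\Bphi\cdot\BM\ul\BF\,d\Bx=\int_\Omega\Bphi\cdot\BM\avg{\ul\BF}\,d\Bx.
\end{equation}
Condition \eqref{mean} says that $\BL^\dag\BS\avg{\ul\BE}=0$, respectively that $\BT\avg{\ul\BJ}=\BL\BU^0$. So \eqref{parts} applies to the constant field $\avg{\ul\BF}$, the right side of \eqref{toavg} vanishes, and \eqref{orth} follows.

\section{The sharp inequalities and their boundary terms}

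Let $\BF=\ul\BF+\Bphi$ have the same boundary data as $\ul\BF$. Then
\begin{equation}\label{expand}
\int_\Omega q(\BF)\,d\Bx=\int_\Omega q(\ul\BF)\,d\Bx+2\operatorname{Re}\int_\Omega\Bphi\cdot\BM\ul\BF\,d\Bx+\int_\Omega q(\Bphi)\,d\Bx.
\end{equation}
The middle term is zero by \eqref{orth}. The last is non-negative by \eqref{pos}, and in the strict case it is positive unless $\Bphi=0$. This completes the proof of the theorem.

In particular, two solution fields with the same boundary data both attain the minimum, so in the strict case they coincide. We also note that the first condition in \eqref{mean} cannot be weakened. If it fails, take $\delta\BU=-\epsilon\eta\,\BA^\dag\BS\avg{\ul\BE}$, where $\eta\in C_c^\infty(\Omega)$ is non-negative and not zero. By \eqref{toavg} the middle term of \eqref{expand} is a negative multiple of $\epsilon$, while the last is of order $\epsilon^2$, so \eqref{main} fails for small $\epsilon>0$.

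It remains to write $f_0$ and $g_0$ in terms of boundary values, for which we suppose the fields smooth and $\partial\Omega$ Lipschitz. Moving one derivative at a time gives Green's formula
\begin{equation}
\int_\Omega(\BL\BU\cdot\BJ-\BU\cdot\BL^\dag\BJ)\,d\Bx=\int_{\partial\Omega}b(\BU,\BJ)\,dS,
\end{equation}
where a term $\BA_\alpha\partial_{a_1}\cdots\partial_{a_h}$ of $\BL$ contributes to $b$ the sum
\[
\sum_{j=1}^h(-1)^{j-1}n_{a_j}\,(\BA_\alpha\partial_{a_{j+1}}\cdots\partial_{a_h}\BU)\cdot(\partial_{a_1}\cdots\partial_{a_{j-1}}\BJ).
\]
For solution fields \eqref{sol} now yields
\begin{equation}\label{bdry}
f_0=\int_{\partial\Omega}b(\ul\BU,\BS\ul\BE)\,dS,\qquad g_0=\int_{\partial\Omega}b(\ul\BV,\ul\BJ)\,dS.
\end{equation}
The first formula holds also for the special fields $\ul\BE$ of the theorem, because \eqref{orth} with $\delta\BU\in C_c^\infty(\Omega)$ says that $\BL^\dag\BS\ul\BE=0$.

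The special fields $\ul\BJ$ are given a potential $\ul\BV$ in \cite{M} by means of a Fourier series, whose convergence is not discussed. The following argument needs no assumption about convergence. The test fields for $g$ form the orthogonal complement in $L^2(C)$ of the fields $\BL\BV$ with $\BV$ smooth and periodic. So \eqref{cs} says that $\BT(\ul\BJ-\avg{\ul\BJ})$ is an $L^2$ limit of such fields $\BL\BV_n$. With $\BT\avg{\ul\BJ}=\BL\BU^0$, Green's formula gives
\begin{equation}
g_0=\lim_{n\to\infty}\int_{\partial\Omega}b(\BU^0+\BV_n,\ul\BJ)\,dS.
\end{equation}
Whenever a smooth potential exists, \eqref{bdry} applies and no limit is needed. This is so, for example, if $\ul\BJ$ has finitely many Fourier modes, for then the $\BV_n$ can be projected onto those modes, and a finite dimensional range is closed.

\section{Two generalizations}

Section 7 of \cite{M} considers Hermitian forms $q(\BF)=\BF\cdot\BM\BF$ in a pair $\BF=(\widetilde\BE,\BJ)$, where $\BL^\dag\BJ=0$ and $\widetilde\BE=\widetilde\BL\widetilde\BU$ for a second constant coefficient operator $\widetilde\BL$. Our proof covers these, with test fields and variations taken to be pairs. The equation required of a solution field, or of the average of a special field, becomes
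\begin{equation}
\BM\ul\BF=(\widetilde\BJ,\BL\ul\BV)\qquad\text{with}\qquad\widetilde\BL^\dag\widetilde\BJ=0,
\end{equation}
for some smooth $\widetilde\BJ$ and $\ul\BV$. The only change is that the two identities in \eqref{parts} are added together, as are the two surface integrals in \eqref{bdry}.

Finally, as observed in \cite{Madd}, one may assume \eqref{Q} for just one cell $C$ having $\overline\Omega$ in its interior (special fields then being test fields with that cell). If $C$ also contains a disjoint translate of $\Omega$, our proof is unchanged. If it does not, but \eqref{supp} holds, a single copy of $\Bphi$ suffices, as in \cite{Madd}. Indeed \eqref{parts} then applies to every constant field $\Bc$, and the choice $\Bc=\avg{\Bphi^\#}$ shows that $q(\Bc)=0$. Hence \eqref{pos} can be replaced by
\begin{equation}
\int_\Omega q(\Bphi)\,d\Bx\ge|C|\,q(\Bc)=0.
\end{equation}
In the strict case equality makes $\Bphi^\#$ constant, and so zero, since it vanishes on $C\setminus\Omega$.

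With a single cell one cannot do without both assumptions. Wirtinger's inequality says that $f=(U')^2-U^2$ satisfies \eqref{Q} for cells of length $2\pi$. Yet with $\Omega=(0,r)$ and $\ul U=0$, the potential $U=\sin(\pi x/r)$ violates \eqref{main} when $r>\pi$, which is exactly when two copies of $\Omega$ cease to fit in such a cell.

\end{document}
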